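\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fX}{\mathfrak{X}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Fr}{\mathrm{Fr}}

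\begin{document}

\title{A short proof of a twisted parity theorem for semistable Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G40 (11G10, 11G30, 14K15)}

\begin{abstract}
We give a short proof of Morgan's theorem on the twisted $p$-parity conjecture for semistable Jacobians, for $p$ odd. At places above $p$, we compute the relevant local symbol from a discriminant, by means of Zolotarev's lemma. As a result, the assumption of good ordinary reduction at these places is no longer needed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of \cite{Mor}, which verifies cases of a twisted parity conjecture formulated by V.~Dokchitser, Green, Konstantinou and Morgan \cite{DGKM}. We keep Morgan's plan: the theorem follows from a formula for the determinant of an endomorphism on a Selmer group, and that formula follows from a local identity. We replace the two substantial steps in the proof of the local identity, namely the calculation above $p$ and the calculation of Tamagawa numbers, by short elementary arguments. The first of these works for any semistable reduction, so the results below are stronger than those of \cite{Mor}.

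\subsection{Main results}
Throughout, $p$ is an odd prime and $K$ is a number field. For an abelian variety $A/K$, we write $\cX_p(A)$ for the Pontryagin dual of its $p^\infty$-Selmer group, tensored with $\Q_p$. We call $A$ semistable if it has semistable reduction at every finite place.

Let $X/K$ be a smooth proper curve, and let $G$ be a finite group of $K$-automorphisms of $X$.\footnote{As in \cite{Mor}, the curve $X$ may be disconnected. It is then understood that $X\to X/G$ has degree $\#G$, that is, that $G$ acts generically freely. This is automatic for connected $X$. In general it is needed for the relations \eqref{eq:pushpull}, on which \cite{Mor} also relies, through \cite[\S4]{KM}.} To an orthogonal representation $\tau$ of $G$, the paper \cite{DGKM} attaches a root number $w(X^\tau)=\pm1$, which is expected to give the parity of $\langle\tau,\Jac_X(K)\otimes\C\rangle$. A Brauer relation $\Theta$ for $G$ singles out a set $\mathcal T_{\Theta,p}$ of representations, whose definition we recall in Section~\ref{ssec:recall}.

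\begin{theorem}\label{thm:main}
Assume that $\Jac_X$ is semistable and that the $G$-representation $\Omega^1(\Jac_X/K)$ is self-dual. If $\Theta$ is a Brauer relation for $G$ and $\tau\in\mathcal T_{\Theta,p}$ is orthogonal, then
\[
w(X^\tau)=(-1)^{\langle\tau,\cX_p(\Jac_X)\rangle}.
\]
If moreover $\Sha(\Jac_X)$ is finite, then $w(X^\tau)=(-1)^{\langle\tau,\Jac_X(K)\otimes\C\rangle}$.
\end{theorem}

For an isogeny $\phi:A\to B$ of principally polarised abelian varieties, we use the polarisations to regard the dual isogeny as a map $\phi^t:B\to A$, and we put $f=\phi^t\phi$. For a finite place $v$, let $\fX_{A,v}$ be the character group of the maximal torus in the reduction of $A$ at $v$. The Frobenius $\Fr_v$ acts on it with finite order.

\begin{theorem}\label{thm:global}
Let $\phi:A\to B$ be an isogeny of semistable principally polarised abelian varieties over $K$. Then, modulo $2$,
\[
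\ord_p\det(f\mid\cX_p(A))\equiv\sum_{v\mid\infty}\ord_p\det(f\mid\Omega^1(A/K_v))+\sum_{v\nmid\infty}\ord_p\det(f\mid\fX_{A,v}^{\Fr_v}).
\]
The determinants at the infinite places are equal to $\pm\deg\phi$.
\end{theorem}

\begin{remark}
Morgan proves Theorems \ref{thm:main} and \ref{thm:global} under the further assumption of good ordinary reduction at all places above $p$. The case $f=p$ of Theorem \ref{thm:global} is an instance of the $p$-parity conjecture; for this, see the earlier work of Coates, Fukaya, Kato and Sujatha \cite[\S2]{CFKS}. For $p=2$, Gehrunger \cite{Geh} has recently removed a similar ordinarity assumption for curves of genus $2$, by a different method. We make no use of the recent results on Shafarevich--Tate groups and analytic ranks that are discussed there.
\end{remark}

\subsection{A local formula}
Let $F$ be a local field of characteristic $0$, with absolute Galois group $G_F$. For an isogeny $\phi:A\to B$ over $F$, put
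\[
z_F(\phi)=\frac{\#\big(B(F)/\phi A(F)\big)}{\#A(F)[\phi]}.
\]
Let $\chi_\phi:G_F\to\F_p^\times$ be the determinant character (see Section \ref{sec:char}) of the $p$-primary part of $A[\phi]$. Local class field theory turns a character $\chi$ of $G_F$ into one of $F^\times$, whose value at $-1$ we denote by $(-1,\chi)_F$.

\begin{theorem}\label{thm:local}
Let $\phi:A\to B$ be an isogeny of principally polarised abelian varieties over $F$. If $F$ is nonarchimedean, assume that $A$ has semistable reduction. Then
\[
(-1)^{\ord_pz_F(\phi)}\,(-1,\chi_\phi)_F=
\begin{cases}
(-1)^{\ord_p\det(f\mid\Omega^1(A/F))}& F\text{ archimedean},\\
(-1)^{\ord_p\det(f\mid\fX_A^{\Fr})}& F\text{ nonarchimedean}.
\end{cases}
\]
\end{theorem}

The use of $(-1,\chi_\phi)_F$ as a correction term goes back to \cite{DD08} and \cite{CFKS}. Our proof differs from that of \cite{Mor} in two places.

In residue characteristic $p$, Morgan evaluates $(-1,\chi_\phi)_F$ from the structure of ordinary formal groups and their endomorphisms. We observe that the symbol depends only on whether the quadratic character $\chi_\phi^{(p-1)/2}$ is ramified. By Zolotarev's lemma this character is the sign of a permutation, so it is cut out by the square root of a discriminant, and that discriminant is the norm of a Jacobian determinant. The outcome, Proposition~\ref{prop:symbol}, is the identity that \cite[\S4.2]{Mor} suggests for all semistable abelian varieties and proves in the good ordinary case. It is a mod $2$ form of the relation between the determinant and the different of a finite flat group scheme, which originates with Raynaud \cite[\S4]{Ray}; see also \cite[\S2 and Appendix]{CFKS}. We need no classification of group schemes or formal groups.

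For Tamagawa numbers, \cite[\S3]{Mor} uses Tate cohomology of lattices, Herbrand quotients, and a duality theorem of Betts and V.~Dokchitser \cite{BD}. We obtain the same congruence from the alternating form $\langle x,(\gamma-\gamma^{-1})y\rangle$, where $\gamma$ is the Frobenius.

\subsection{Layout of the paper}
Sections \ref{sec:char} and \ref{sec:lattice} each contain one algebraic statement, and these are used in Section \ref{sec:local} to prove Theorem \ref{thm:local}. Sections \ref{sec:global} and \ref{sec:brauer} deduce Theorems \ref{thm:global} and \ref{thm:main}. The arguments in these last two sections follow known lines, and are written out so that no result of \cite{Mor} is assumed.

\section{The determinant character of a finite abelian $p$-group}\label{sec:char}

Let a group $\Gamma$ act on a finite abelian $p$-group $M$. Choose a $\Gamma$-stable filtration of $M$ whose graded pieces are killed by $p$. For $\sigma\in\Gamma$, let $\chi_M(\sigma)\in\F_p^\times$ be the product of the determinants of $\sigma$ on these pieces. By the Jordan--H\"older theorem, the character $\chi_M$ does not depend on the filtration. It is therefore multiplicative in short exact sequences and compatible with restriction to subgroups. This is the character of \cite[\S2]{Mor}, where part (1) below also appears. Part (2) is the lemma of Zolotarev and Frobenius; see \cite{Car}.

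\begin{lemma}\label{lem:char}
Let $\sigma\in\Gamma$.
\begin{enumerate}
\item If $\sigma^2=1$, then $\chi_M(\sigma)=(-1)^{\ord_p\#M-\ord_p\#M^\sigma}$.
\item The sign of $\sigma$ as a permutation of the set $M$ is $\chi_M(\sigma)^{(p-1)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $p$ is odd, $M$ is the direct sum of $M^\sigma$ and a subgroup on which $\sigma=-1$.

(2) Let $N\subseteq M$ be a $\sigma$-stable subgroup. Coset representatives identify the set $M$ with $N\times M/N$, and $\sigma$ takes the form $(x,y)\mapsto(\sigma x+c_y,\sigma y)$. Translations have odd order, so they are even permutations. Since $\#N$ and $\#(M/N)$ are odd, the sign on $M$ is the product of the signs on $N$ and $M/N$. We may thus take $M=\F_p^n$, so that both quantities are characters of $\mathrm{GL}_n(\F_p)$. Both are trivial on transvections, which have order $p$. If $a$ generates $\F_p^\times$, both are $-1$ on $\mathrm{diag}(a,1,\dots,1)$, which is a product of $p^{n-1}$ cycles of length $p-1$. These matrices generate $\mathrm{GL}_n(\F_p)$.
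\end{proof}

\section{A congruence for lattices}\label{sec:lattice}

By a lattice we mean a free $\Z$-module $\Lambda$ of finite rank with a nondegenerate symmetric pairing $\langle\ ,\ \rangle$ to $\Z$. Its discriminant group $\Phi_\Lambda=\Lambda^\vee/\Lambda$ carries a perfect symmetric pairing to $\Q/\Z$.

\begin{proposition}\label{prop:lattice}
Let a finite cyclic group $\Gamma$ act by isometries on lattices $\Lambda$ and $\Lambda'$ of the same rank. Let $u:\Lambda\to\Lambda'$ be an injective $\Gamma$-homomorphism, and suppose that $f\in\End(\Lambda)$ satisfies $\langle ux,uy\rangle=\langle x,fy\rangle$ for all $x,y\in\Lambda$. Then
\[
\ord_p\#\Phi_\Lambda^\Gamma+\ord_p\#\Phi_{\Lambda'}^\Gamma\equiv\ord_p\det(f\mid\Lambda^\Gamma)\pmod 2.
\]
\end{proposition}

\begin{proof}
Note that $f$ is injective and self-adjoint, and commutes with $\Gamma$. Tensor everything with $\Z_p$. Averaging over the Sylow $2$-subgroup of $\Gamma$ gives a self-adjoint idempotent $e$. Replacing $\Lambda,\Lambda'$ by their orthogonal summands $e\Lambda,e\Lambda'$ changes none of the three terms, so we may assume that $\Gamma$ has odd order.

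Put $W=\Lambda\otimes\Q_p$. Comparing Gram determinants shows that $\#\Phi_\Lambda\cdot\det(f\mid W)$ equals $[\Lambda':u\Lambda]^2\cdot\#\Phi_{\Lambda'}$ up to a unit. So it is enough to show that
\[
\#(\Phi_\Lambda/\Phi_\Lambda^\Gamma),\qquad\#(\Phi_{\Lambda'}/\Phi_{\Lambda'}^\Gamma),\qquad\det(f\mid W/W^\Gamma)
\]
are squares. Let $\gamma$ generate $\Gamma$. The operator $\delta=\gamma-\gamma^{-1}$ is skew-adjoint. Its kernel on any $\Gamma$-module is the group of invariants, because $\gamma^2$ also generates $\Gamma$. As $p$ is odd, $[x,y]=\langle x,\delta y\rangle$ is therefore a nondegenerate alternating form on each of the three quotients. Hence the two finite quotients have square order. On $W/W^\Gamma$ the form $[x,fy]$ is alternating too, so $\det(f\mid W/W^\Gamma)$ is the square of a ratio of two Pfaffians.
\end{proof}

\section{Proof of the local formula}\label{sec:local}

Let $\phi:A\to B$ be as in Theorem \ref{thm:local}, and let $M$ be the $p$-primary part of $A[\phi]$, so that $\chi_\phi=\chi_M$.

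\subsection{Archimedean local fields}
The space $H^1_{\mathrm{dR}}(A)$ is an extension of $\Lie(A^\vee)$ by $\Omega^1(A/F)$. Since $f^t=f$, the determinant of $f$ is the same on these two pieces. Hence $\det(f\mid\Omega^1(A/F))^2=\deg f=(\deg\phi)^2$, and
\[
\det(f\mid\Omega^1(A/F))=\pm\deg\phi .
\]
The group $B(F)/\phi A(F)$ embeds in $H^1(F,A[\phi])$, which is killed by $2$. So $\ord_pz_F(\phi)=-\ord_p\#M^{G_F}$. The reciprocity map sends $-1$ to the generator of $G_F$, and Lemma \ref{lem:char}(1) shows that the left side of Theorem \ref{thm:local} is $(-1)^{\ord_p\#M}=(-1)^{\ord_p\deg\phi}$, as required.

\subsection{Nonarchimedean local fields}
Let $F$ have ring of integers $\cO$, uniformiser $\varpi$, normalised valuation $v$, and residue field $k$ of order $q$. Let $\omega_A$ and $\omega_B$ generate the invariant differentials of top degree on the N\'eron models, and define $d\in\cO$ by $\phi^*\omega_B=d\,\omega_A$. Writing $c$ for the Tamagawa number, we have \cite[Lemma 3.8]{Sch}
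\begin{equation}\label{eq:schaefer}
z_F(\phi)=\frac{c(B)}{c(A)}\cdot q^{v(d)}.
\end{equation}

We use two standard facts about semistable reduction, for which see \cite[Exp.~IX]{SGA} or the survey \cite{Pap}.
\begin{itemize}
\item[(S1)] The monodromy pairing and the polarisation make $\fX_A$ a lattice on which $\Fr$ is an isometry. Its discriminant group is the geometric component group of the N\'eron model, so $c(A)=\#\Phi_{\fX_A}^{\Fr}$. The maps $\fX_B\to\fX_A$ and $\fX_A\to\fX_B$ induced by $\phi$ and $\phi^t$ are adjoint.
\item[(S2)] Let $\widehat A\subseteq A(\overline F)$ be the group of points of the formal group of the N\'eron model. Then $A[p^\infty]/\widehat A[p^\infty]$ is an extension of two unramified $G_F$-modules.
\end{itemize}
Fact (S2) holds in every residue characteristic. Indeed, the Raynaud uniformisation gives $A(\overline F)=E(\overline F)/Y$, where $Y$ is an unramified lattice and $E$ is an extension of an abelian $\cO$-scheme by a torus, with the same formal group. The quotient in (S2) is then an extension of $Y\otimes\Q_p/\Z_p$ by a subgroup of $E(\overline k)$.

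By (S1), Proposition \ref{prop:lattice} applies to the map $u:\fX_A\to\fX_B$ induced by $\phi^t$. It gives
\begin{equation}\label{eq:tamagawa}
\ord_p\frac{c(B)}{c(A)}\equiv\ord_p\det(f\mid\fX_A^{\Fr})\pmod 2.
\end{equation}
In view of \eqref{eq:schaefer} and \eqref{eq:tamagawa}, the next proposition completes the proof of Theorem \ref{thm:local}.

\begin{proposition}\label{prop:symbol}
For any isogeny $\phi:A\to B$ of abelian varieties with semistable reduction over $F$, we have $(-1,\chi_\phi)_F=(-1)^{v(d)\ord_pq}$.
\end{proposition}

\begin{proof}
Put $M^0=M\cap\widehat A$ and $\chi=\chi_{M^0}$. By (S2), the character $\chi_\phi/\chi$ is unramified, so $(-1,\chi_\phi)_F=(-1,\chi)_F$. If $k$ has characteristic different from $p$, then $M^0=0$ and both sides are $1$. Assume from now on that $k$ has characteristic $p$.

In formal coordinates, $\phi$ is given by power series $\phi_1,\dots,\phi_g\in\cO[[x_1,\dots,x_g]]$, where $g=\dim A$. Put
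\[
R=\cO[[x_1,\dots,x_g]]/(\phi_1,\dots,\phi_g),\qquad \mathfrak j=\det(\partial\phi_i/\partial x_j).
\]
Multiplication by $\deg\phi$ factors through $\phi$, and has finite kernel on a semiabelian variety. So $R/\varpi R$ has finite length. Hence $\phi_1,\dots,\phi_g,\varpi$ is a system of parameters in a regular local ring, thus a regular sequence, and $R$ is finite and free over $\cO$. Each of $\omega_A,\omega_B$ is a unit power series times the coordinate volume form, so $\mathfrak j$ is $d$ times a unit. In particular $R\otimes F$ is \'etale. Its $\overline F$-points form the kernel of $\phi$ on $\widehat A$, which is $M^0$ because the torsion of $\widehat A$ is $p$-primary. So $R$ has odd rank $\#M^0$.

Let $(r_i)$ be an $\cO$-basis of $R$, and consider the discriminant
\[
\Delta=\det\big(\Tr(r_ir_j)\big)=\Big(\det\big(r_i(P)\big)_{i,\,P\in M^0}\Big)^2 .
\]
The discriminant of a finite free complete intersection is, up to a unit, the norm of its Jacobian determinant. More precisely, $\Hom_\cO(R,\cO)$ is free of rank one over $R$, and the trace is $\mathfrak j$ times a generator (Tate, in \cite[Appendix]{MR}; compare \cite[\S2.2]{Tat}). Therefore
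\[
v(\Delta)=\#M^0\cdot v(d)\equiv v(d)\pmod 2.
\]
The second expression for $\Delta$ shows that $G_F$ acts on $\sqrt\Delta$ through the sign of its action on $M^0$. By Lemma \ref{lem:char}(2), this sign is $\chi^{(p-1)/2}$. As $p$ is odd, it follows that $\chi^{(p-1)/2}$ is ramified if and only if $v(d)$ is odd.

Now view $\chi$ as a character of $F^\times$, and let $\zeta\in\cO^\times$ have order $q-1$. Since $\chi$ is trivial on the pro-$p$ group $1+\varpi\cO$, the last conclusion says that $\chi(\zeta)^{(p-1)/2}=(-1)^{v(d)}$. Hence
\[
\chi(-1)=\chi(\zeta)^{(q-1)/2}=(-1)^{v(d)\,(q-1)/(p-1)},
\]
and $(q-1)/(p-1)=1+p+\dots+q/p\equiv\ord_pq\pmod 2$.
\end{proof}

\section{Proof of Theorem \ref{thm:global}}\label{sec:global}

For an abelian variety $A/K$, let $S_A$ be its $p^\infty$-Selmer group and $D_A$ the maximal divisible subgroup of $S_A$. Put $s_A=\#(S_A/D_A)$ and $t_A=\#A(K)[p^\infty]$. The dual of $D_A$ is a $\Z_p$-lattice in $\cX_p(A)$, so every self-isogeny $\alpha$ of $A$ satisfies
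\begin{equation}\label{eq:det}
\ord_p\#D_A[\alpha]=\ord_p\det(\alpha\mid\cX_p(A)).
\end{equation}
The group $S_A/D_A$ is the quotient of $\Sha(A)[p^\infty]$ by its maximal divisible subgroup. If $A$ is principally polarised, the Cassels--Tate pairing on it is perfect and antisymmetric, so $s_A$ is a square; moreover, dual isogenies are adjoint for these pairings. See \cite[\S I.6]{Mil} and \cite{PS}.

The following is the isogeny formula of Cassels and Tate, in the form used by T.~and V.~Dokchitser \cite[\S4]{DD10}.

\begin{proposition}\label{prop:cassels}
For an isogeny $\phi:A\to B$ of principally polarised abelian varieties over $K$,
\[
\sum_v\ord_pz_{K_v}(\phi)=\ord_p\left(\frac{\#D_A[\phi]}{\#D_B[\phi^t]}\cdot\frac{s_A}{s_B}\cdot\frac{t_B^2}{t_A^2}\right).
\]
\end{proposition}

\begin{proof}
The local conditions defining $\Sel_\phi(A)$ and $\Sel_{\phi^t}(B)$ are exact annihilators under Tate duality. So the Poitou--Tate formula \cite[Theorem 8.7.9]{NSW} reads
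\[
\prod_vz_{K_v}(\phi)=\frac{\#\Sel_\phi(A)\,/\,\#A(K)[\phi]}{\#\Sel_{\phi^t}(B)\,/\,\#B(K)[\phi^t]}.
\]
With $M$ the $p$-primary part of $A[\phi]$, the cohomology of $0\to M\to A[p^\infty]\to B[p^\infty]\to0$ gives an exact sequence
\[
0\to M^{G_K}\to A(K)[p^\infty]\to B(K)[p^\infty]\to\Sel_\phi(A)[p^\infty]\to S_A[\phi]\to0.
\]
The numerator therefore has $p$-part $\#S_A[\phi]\cdot t_B/t_A$. Since $\phi(D_A)=D_B$, we also have $\#S_A[\phi]=\#D_A[\phi]\cdot\#(S_A/D_A)[\phi]$. The denominator is treated in the same way. Finally, $(S_B/D_B)[\phi^t]$ is dual to the cokernel of $\phi:S_A/D_A\to S_B/D_B$, so $\#(S_A/D_A)[\phi]\,/\,\#(S_B/D_B)[\phi^t]=s_A/s_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We have $\#D_A[\phi]\cdot\#D_B[\phi^t]=\#D_A[f]$, and $s_A,s_B$ are squares. So Proposition \ref{prop:cassels} and \eqref{eq:det} give
\[
\ord_p\det(f\mid\cX_p(A))\equiv\sum_v\ord_pz_{K_v}(\phi)\pmod 2.
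\]
Apply Theorem \ref{thm:local} at each place. The characters $\chi_\phi$ are the restrictions of a single character of $G_K$, so $\prod_v(-1,\chi_\phi)_{K_v}=1$ by Artin reciprocity.
\end{proof}

Proposition \ref{prop:cassels} also gives the self-duality that we need in Section \ref{sec:brauer}. This is \cite[Theorem 1.2]{KM}, and the method of proof is that of \cite{DD09b}. Write $\alpha\mapsto\alpha^*$ for the linear extension of $g\mapsto g^{-1}$ to a group algebra.

\begin{corollary}\label{cor:selfdual}
If a finite group $G$ acts on $A/K$ preserving a principal polarisation, then the $\Q_p[G]$-module $\cX_p(A)$ is self-dual.
\end{corollary}

\begin{proof}
Let $\alpha\in\Z[G]$ be invertible in $\Q[G]$. It is a self-isogeny of $A$, with $\alpha^t=\alpha^*$. Comparing Haar measures on the compact group $A(K_v)$ gives $z_{K_v}(\alpha)=|\det(\alpha\mid\Lie A)|_v^{-1}$, so $\prod_vz_{K_v}(\alpha)=1$. By Proposition \ref{prop:cassels} and \eqref{eq:det}, the determinants of $\alpha$ and $\alpha^*$ on $\cX_p(A)$ have the same valuation. By scaling and continuity, this holds for all $\alpha\in\Q_p[G]^\times$. Taking $\alpha=1+(p-1)e$, for a primitive central idempotent $e$, shows that the isotypic components cut out by $e$ and $e^*$ have equal dimension.
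\end{proof}

\section{Brauer relations and Jacobians}\label{sec:brauer}

Let $X$ and $G$ be as in Theorem \ref{thm:main}, and put $J=\Jac_X$. We fix an embedding $\overline{\Q}_p\hookrightarrow\C$, and let $E_p$ be the maximal unramified extension of $\Q_p$.

\subsection{Recollections}\label{ssec:recall}
A formal sum $\Theta=\sum_iH_i-\sum_jH_j'$ of subgroups of $G$ is a Brauer relation if $\bigoplus_i\C[G/H_i]\cong\bigoplus_j\C[G/H_j']$. For a representation $V$ of $G$ in characteristic $0$, put
\[
V_1=\bigoplus_iV^{H_i},\qquad V_2=\bigoplus_jV^{H_j'}.
\]
If $V$ is self-dual, choose a nondegenerate invariant pairing $(\ ,\ )$ on it, and equip each summand $V^H$ with $\frac1{\#H}(\ ,\ )$. The regulator constant $\mathcal C_\Theta(V)$ is the Gram determinant of $V_1$ divided by that of $V_2$. It is well defined modulo squares \cite[\S2]{DD09a}. As in \cite{Mor}, the set $\mathcal T_{\Theta,p}$ consists of the self-dual complex representations $\tau$ such that
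\[
\langle\tau,V\rangle\equiv\ord_p\mathcal C_\Theta(V)\pmod 2\quad\text{for every self-dual $E_p[G]$-module $V$.}
\]

For orthogonal $\tau$, the root number $w(X^\tau)$ is the product of the local root numbers of $\Hom_G(\tau,H^1_\ell(J))$. When $J$ is semistable these are \cite[Proposition 2.22]{DGKM}
\begin{equation}\label{eq:root}
w(X^\tau/K_v)=
\begin{cases}
(-1)^{\langle\tau,\,\Omega^1(J/K_v)\rangle}&v\mid\infty,\\
(-1)^{\langle\tau,\,\fX_{J,v}^{\Fr_v}\otimes\Q\rangle}&v\nmid\infty.
\end{cases}
\end{equation}

The action of $G$ on $J$ preserves the canonical polarisation. For $H\le G$, let $e_H=\frac1{\#H}\sum_{h\in H}h$, and let $\pi:X\to X/H$ be the quotient map. The homomorphisms $\pi^*$ and $\pi_*$ between $\Jac_{X/H}$ and $J$ are dual to one another, and satisfy \cite[\S4]{KM}
\begin{equation}\label{eq:pushpull}
\pi_*\pi^*=\#H,\qquad\pi^*\pi_*=\#H\cdot e_H.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
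We first express regulator constants as determinants, as is done in \cite[\S3]{DGKM}. Rational representations that are isomorphic over $\C$ are isomorphic over $\Q$. So there is an isomorphism $\bigoplus_j\Q[G]e_{H_j'}\to\bigoplus_i\Q[G]e_{H_i}$, given by a matrix $a$ with entries $a_{ji}\in e_{H_j'}\Q[G]e_{H_i}$. Applying $\Hom_G(-,V)$ shows that $a$ defines an isomorphism $V_1\to V_2$ for every $V$. The matrix $b$ with entries $b_{ij}=(\#H_i/\#H_j')\,a_{ji}^*$ defines a map $V_2\to V_1$. Put
\[
r(V)=\det(ba\mid V_1).
\]

\begin{lemma}\label{lem:regulator}
Let $\tau\in\mathcal T_{\Theta,p}$. Suppose that $V$ is a self-dual $\Q_p[G]$-module, or that $V$ has rational character. Then $\ord_pr(V)\equiv\langle\tau,V\rangle\pmod 2$.
\end{lemma}

\begin{proof}
The traces of the powers of $ba$ on $V_1$ are values of the character of $V$ at fixed elements of $\Q[G]$. So $r(V)$ depends only on this character, and is rational if the character is. A rational character is self-dual. It is also realisable over $E_p$, since the finite extensions of $E_p$ have trivial Brauer group \cite[\S12.2]{Ser}. In both cases we may thus assume that $V$ is a self-dual $E_p[G]$-module. Then $b$ is adjoint to $a$ for the pairings on $V_1$ and $V_2$. Using a basis of $V_1$ and its image under $a$, we find that $\mathcal C_\Theta(V)=r(V)^{-1}$ modulo squares.
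\end{proof}

Next we turn $a$ into an isogeny, following \cite{KR}, \cite{dSE} and \cite{KM}. Put $A=\prod_i\Jac_{X/H_i}$ and $B=\prod_j\Jac_{X/H_j'}$, with their product polarisations. Their factors are quotients of $J$, so they are semistable. Let $\pi_i$ and $\pi_j'$ be the quotient maps for $H_i$ and $H_j'$. After multiplying $a$ by a positive integer, we obtain a homomorphism $\phi:A\to B$ for which $\phi$ and $\phi^t$ have entries
\[
\phi_{ji}=\frac1{\#H_j'}\,(\pi_j')_*\,a_{ji}\,\pi_i^*,\qquad
(\phi^t)_{ij}=\frac1{\#H_i}\,(\pi_i)_*\,b_{ij}\,(\pi_j')^* .
\]
Let $\mathcal F$ be a covariant additive functor from abelian varieties over $K$ to finite dimensional vector spaces in characteristic $0$, and put $V=\mathcal F(J)$. By \eqref{eq:pushpull}, pullback identifies $\mathcal F(A)$ with $V_1$ and $\mathcal F(B)$ with $V_2$, and it identifies $\phi$ with $a$ and $\phi^t$ with $b$. Taking $\mathcal F=\Lie$ shows that $\phi$ is an isogeny. For every $\mathcal F$ we get
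\begin{equation}\label{eq:functor}
\det(f\mid\mathcal F(A))=r(\mathcal F(J)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:regulator} applies to each of the representations
\[
\cX_p(J),\qquad\fX_{J,v}^{\Fr_v}\otimes\Q\quad(v\nmid\infty),\qquad\Omega^1(J/K_v)\quad(v\mid\infty).
\]
The first is self-dual by Corollary \ref{cor:selfdual}, and the second is defined over $\Q$. The third is self-dual by assumption, so by the Hodge decomposition its character is half that of $H^1(J(\C),\Q)$, and is rational.

All three are values of contravariant additive functors, and all three are self-dual. So we may apply \eqref{eq:functor} to the dual functors. By Lemma \ref{lem:regulator}, Theorem \ref{thm:global} for $\phi$ becomes
\[
\langle\tau,\cX_p(J)\rangle\equiv\sum_{v\mid\infty}\langle\tau,\Omega^1(J/K_v)\rangle+\sum_{v\nmid\infty}\langle\tau,\fX_{J,v}^{\Fr_v}\otimes\Q\rangle\pmod 2.
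\]
By \eqref{eq:root}, this says that $(-1)^{\langle\tau,\cX_p(J)\rangle}=w(X^\tau)$. If $\Sha(J)$ is finite, then $\cX_p(J)$ is dual to $J(K)\otimes\Q_p$, hence isomorphic to it, and the last assertion follows.
\end{proof}

\end{document}
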